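\documentclass[12pt]{article}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\begin{center}
{\Large\bf Correlated Isocurvature Perturbations\\ from Scalar Condensations of Arbitrary Mass}

\vskip .2in
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the entropy perturbation $S$ acquired by a relic scalar condensation $\psi$ of constant mass $m$ when the curvature perturbation $\zeta$ is generated by a late-decaying scalar field (the curvaton). Neither the onset of the oscillation of $\psi$ nor the decay of the curvaton is approximated as sudden. It is shown that, on superhorizon scales, $S=-3\int K\,d\zeta$ exactly, where the integral follows the growth of $\zeta$ in time. For every expansion history with $0\le w\le\frac13$, the kernel obeys $\frac23y^2/(1+y)^2\le K\le\frac9{10}y^2$ with $y=2m/3H$, and both coefficients are optimal. Consequently the correlated entropy perturbation vanishes for no value of the mass, even if the decay rate depends on the temperature. For a constant decay rate, we prove $-3<S/\zeta<0$ for all masses and curvaton abundances, to all orders in the perturbation, and obtain closed expressions for a sub-dominant and for a dominant curvaton. Consequences of the CMB limits on the isocurvature mode are also discussed.
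\end{abstract}

\section{Introduction}

Measurements of the cosmic microwave background (CMB) now show that the primordial density perturbations are very nearly adiabatic. In particular, an isocurvature perturbation of the cold dark matter (CDM) which is fully correlated with the curvature perturbation $\zeta$ cannot exceed about 3\% of $\zeta$ \cite{Planck}. At this accuracy, it matters whether a predicted isocurvature perturbation is zero or only moderately small.

The question arises in the curvaton scenario \cite{curvaton}, where $\zeta$ is generated after inflation by a late-decaying scalar field $\phi$. Moroi and Takahashi \cite{MT} considered the case where the baryon or the CDM comes from another scalar field $\psi$, with a parabolic potential and mass $m$. They found an entropy perturbation $S=\frac92\Psi=-3\zeta$ if $\psi$ oscillates well before $\phi$ dominates the universe ($\Psi$ being the metric perturbation), and $S=0$ if $\psi$ is still frozen at that time. For masses in between, they expected values between these two, but did not calculate them.

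Later analytic work has treated the creation of the relic as instantaneous \cite{LUW,LW,LM,KLTY}. For a constant mass, the formula of Lyth and Wands \cite{LW} reads
\begin{equation}
\frac S\zeta\simeq3\left(\frac1r\left[\frac{3\Omega_\phi}{4-\Omega_\phi}\right]_{H=m}-1\right),
\label{sudden}
\end{equation}
with $S=0$ if $\psi$ starts to move after the decay. Here $\Omega_\phi$ is the density parameter of $\phi$, and $r$ is the ratio of the final $\zeta$ to the initial curvature perturbation of $\phi$. The gradual decay of $\phi$ has been followed numerically \cite{MWU,GMW,KLTTY}, and semi-analytically for relics diluted or produced by the decay \cite{NZ}. The closest work to ours is that of Kitajima, Langlois, Takahashi and Yokoyama \cite{KLTY}. They refined the sudden-transition formula by including the radiation from the decay and compared it with numerical solutions. For the QCD axion they found a bump in $S/\zeta$ which the formula misses, because the onset of the oscillation is not instantaneous. Comparisons with the data are usually made for relics created before, by, or after the decay \cite{SG}.

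In this paper, we treat the constant-mass problem without either sudden approximation. We derive an exact expression for $S$ as an integral over the growth of $\zeta$, Eq.~(\ref{master}), and prove that its kernel is positive, with bounds (\ref{Kbounds}) which are independent of the expansion history. The positivity is not evident, since the kernel oscillates with the phase of $\psi$ and is sensitive to resonances. It implies that no choice of the mass removes the correlated entropy perturbation. For a constant decay rate $\Gamma_\phi$, we also prove
\begin{equation}
-3<\frac S\zeta<0,\qquad
\frac{6(1-r)m^2}{5(3\Gamma_\phi+10m)^2}\le-\frac S\zeta\le\frac{18}5\frac{m^2}{\Gamma_\phi^2},
\end{equation}
for all values of the parameters. Thus the two values found in Ref.~\cite{MT} are limits which are never reached, and a field which starts to move after the decay retains an entropy perturbation suppressed only by a power of $m/\Gamma_\phi$. To our knowledge these results are new. The tools, namely the separate-universe picture \cite{separate}, the Jost solution of scattering theory \cite{Newton}, and comparison arguments for ordinary differential equations, are standard.

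Section \ref{sec:scenario} specifies the scenario. The expression for $S$ is derived in Section \ref{sec:evolution}, and its kernel is bounded in Section \ref{sec:kernel}. The cases with general and constant decay rates are studied in Sections \ref{sec:general} and \ref{sec:constant}. We turn to the CMB constraints in Section \ref{sec:cmb} and conclude in Section \ref{sec:conclusion}.

\section{Scenario}
\label{sec:scenario}

We take the oscillating curvaton to be a pressureless fluid which decays into radiation:
\begin{equation}
\dot\rho_\phi=-(3H+\Gamma_\phi)\rho_\phi,\qquad
\dot\rho_r=-4H\rho_r+\Gamma_\phi\rho_\phi,\qquad
3M_*^2H^2=\rho\equiv\rho_\phi+\rho_r,
\label{background}
\end{equation}
where $M_*$ is the reduced Planck scale. The total equation-of-state parameter is $w=\frac13(1-\Omega_\phi)$. We denote by $\rho_\chi\propto a^{-4}$ the part of the radiation which comes from the inflaton, and define $\Omega_\chi=\rho_\chi/\rho$. The field $\psi$ obeys
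\begin{equation}
\ddot\psi+3H\dot\psi+m^2\psi=0 .
\end{equation}

Our assumptions are the following.
\begin{itemize}
\item[1.] The curvaton starts to oscillate while $\Omega_\phi$ is negligible, so that Eqs.~(\ref{background}) can be used from $t=0$. It eventually decays away, with or without having dominated the universe.
\item[2.] The field $\psi$ starts at rest, and its energy density is negligible in the Friedmann equation throughout this period. Its quanta later constitute the CDM, or yield the CDM or the baryon number at a fixed rate per quantum.
\item[3.] The initial amplitude of $\psi$ is unperturbed. A fluctuation of it would add the usual uncorrelated term $2\delta\psi/\psi$ to $S$.
\item[4.] The scales of interest are far outside the horizon, so that each patch evolves as a separate flat universe \cite{separate}.
\end{itemize}
No ordering of $m$, $\Gamma_\phi$ and the expansion rate at the curvaton domination is assumed.

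\section{Evolutions of the Perturbations}
\label{sec:evolution}

It is convenient to use the expansion rate as a clock. We define
\begin{equation}
\tau=mt,\qquad y=\frac{2m}{3H},\qquad\gamma=1+w,
\end{equation}
and denote $d/d\tau$ by a prime. Then
\begin{equation}
y'=\gamma,\qquad(\ln a^3)'=\frac2y,\qquad\psi''+\frac2y\psi'+\psi=0 .
\label{eom}
\end{equation}
A patch is therefore described by the function $\gamma(y)$ on $0<y<\infty$, which we call its history. In this section and the next, Eqs.~(\ref{background}) are not used, and $\gamma(y)$ is any piecewise continuous function with $1\le\gamma\le\frac43$.

We normalize $\psi=1$ at $y=0$. Since $\psi^2+\psi'^2$ decreases and $(ya^3)'=(\gamma+2)a^3$, we have
\begin{equation}
\frac{3y}{10}\le\frac1{a^3}\int_0^\tau a^3d\tau\le\frac y3,\qquad
|\psi'|\le\frac y3,\qquad|\psi-1|\le\frac{y^2}6 .
\label{early}
\end{equation}
The variable $X=a^{3/2}\psi$ satisfies
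\begin{equation}
X''+(1+U)X=0,\qquad U=\frac w{y^2},\qquad
\int_\tau^\infty U\,d\tau=\int_y^\infty\frac w{1+w}\frac{dy}{y^2}\le\frac1{4y}.
\label{Xeq}
\end{equation}
The final comoving number of quanta is proportional to ${\cal N}=\lim_{y\to\infty}(X^2+X'^2)$. Because $|(X^2+X'^2)'|\le U(X^2+X'^2)$, this limit is approached uniformly in the history:
\begin{equation}
\left|\ln(X^2+X'^2)-\ln{\cal N}\right|\le\frac1{4y}.
\label{late}
\end{equation}

Now we compare two patches, with histories $\gamma_0$ and $\gamma_1$, at equal values of $H$. The curvature perturbation on uniform-density slices is $\zeta(y)=\ln(a_1/a_0)$, so that
\begin{equation}
d\zeta=\frac23\left(\frac1{\gamma_1}-\frac1{\gamma_0}\right)\frac{dy}y .
\label{dzeta}
\end{equation}
We assume $\int|d\zeta|<\infty$ and write $\zeta$ for the final value. Once the universe is dominated by radiation again, equal $H$ means equal temperature, and the entropy perturbation of the relic is
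\begin{equation}
S=\ln({\cal N}_1/{\cal N}_0)-3\zeta .
\end{equation}
A constant $\zeta(y)$, such as the one from the inflaton fluctuation, drops out of $S$. We thus set $\zeta(0)=0$ and keep only the part generated after inflation.

Let $F$ be the Jost solution of Eq.~(\ref{Xeq}), for which $F\simeq e^{i\tau}$ and $F'\simeq ie^{i\tau}$ at late times, and let $v=F'/F$. The Wronskian gives $\im v=|F|^{-2}$. Notice that $v(y)$ depends only on the history later than $y$. The constant $|FX'-F'X|^2$ equals ${\cal N}$, as one sees at $y\to\infty$. Hence, at any $y$,
\begin{equation}
{\cal N}=\frac{a^3\left|\psi'+(y^{-1}-v)\psi\right|^2}{\im v}.
\label{N}
\end{equation}

Suppose that $1/\gamma$ is changed infinitesimally in an interval $dy$. The patch spends an additional time $\delta\tau=\delta(1/\gamma)\,dy$ there, and $3\,d\zeta=2\,\delta\tau/y$. At the end of the interval, $(\ln a^3,\psi,\psi')$ is shifted by $(2/y,\psi',\psi'')\,\delta\tau$, while $v$ is unchanged. From Eq.~(\ref{N}),
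\begin{equation}
\delta\ln{\cal N}=3(1-K)\,d\zeta,\qquad
K\equiv-y\re\frac{\psi''+(y^{-1}-v)\psi'}{\psi'+(y^{-1}-v)\psi}.
\end{equation}
The denominator never vanishes, since $\im v>0$. Adding the contributions of all intervals, we obtain
\begin{equation}
S=-3\int_{y=0}^{\infty}K(y)\,d\zeta(y).
\label{master}
\end{equation}

This formula extends to perturbations of finite size. Consider the histories $1/\gamma_\theta=(1-\theta)/\gamma_0+\theta/\gamma_1$ with $0\le\theta\le1$, all of which satisfy $1\le\gamma_\theta\le\frac43$. Integrating over $\theta$ gives Eq.~(\ref{master}) with $K$ replaced by $\int_0^1K_\theta\,d\theta$. If $\gamma_1-\gamma_0$ is supported in a compact interval, only the differentiability of solutions of ordinary differential equations with respect to a parameter is needed here. Otherwise we truncate the difference to $[1/n,n]$ and let $n\to\infty$. By the uniform estimates (\ref{early}), (\ref{Xeq}) and (\ref{late}), the quantities ${\cal N}$ and $K(y)$ are continuous under pointwise convergence of the history (with $a$ normalized at a fixed $y$). The limit can then be taken inside the integral, because $K$ is uniformly bounded, as shown in the next section.

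For later use, we introduce
\begin{equation}
A=-\frac{\psi'}\psi,\qquad u=\frac{X'}X=\frac1y-A,\qquad g=\re\frac1{u-v}.
\end{equation}
Both $u$ and $v$ solve the Riccati equation $v'=-1-U-v^2$, and we find
\begin{equation}
A'=1-\frac{2A}y+A^2,\qquad g'=2ug-1 .
\label{Ag}
\end{equation}
The kernel can be written in two ways:
\begin{equation}
K=y\,(A+A'g)=1+y\re\left[v+\frac{1+v^2-y^{-2}}{u-v}\right].
\label{Kforms}
\end{equation}

For pure matter domination, $y=\tau$, $X\propto\sin y$ and $v=i$. For pure radiation domination, $y=\frac43\tau$, $X\propto\sqrt\tau J_{1/4}(\tau)$ and $g=-\frac\pi2\tau J_{1/4}Y_{1/4}$, so that $A\simeq\frac3{10}y$ and $g\simeq\frac32y$ at small $y$. Thus
\begin{equation}
K_{\rm MD}=1-\frac{\sin2y}{2y}=\frac23y^2+O(y^4),\qquad
K_{\rm RD}=\frac9{10}y^2+O(y^{5/2}).
\label{examples}
\end{equation}
The sudden-onset approximation replaces $K$ by a step function at $H=m$. Equation (\ref{sudden}) follows if, in addition, the decay is neglected before that time.

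\section{Response Kernel: General Bounds}
\label{sec:kernel}

In this section, we prove that for every history and every $y>0$,
\begin{equation}
\frac23\,\frac{y^2}{(1+y)^2}\;\le\;K(y)\;\le\;\min\left(\frac9{10}y^2,\ 1.71\right).
\label{Kbounds}
\end{equation}
By Eq.~(\ref{examples}), neither $\frac23$ nor $\frac9{10}$ can be improved. We use the second form in Eq.~(\ref{Kforms}) at late times and the first one at early times.

\subsection{Late Times}

Define $s\ge0$ by
\begin{equation}
\cosh s=\frac{|F|^2+|F'|^2}2=\frac{1+|v|^2}{2\im v}.
\end{equation}
Then $v$ lies on the circle with center $i\cosh s$ and radius $\sinh s$, and hence
\begin{equation}
|\re v|\le\sinh s,\qquad\im v\ge e^{-s},\qquad|1+v^2|=2\im v\,\sinh s .
\label{circle}
\end{equation}
We have $(\cosh s)'=-U\re(F^*F')$ and $[\re(F^*F')]^2=|F|^2|F'|^2-1\le\sinh^2s$. Therefore $|s'|\le U$. Since $s\to0$ at late times, Eq.~(\ref{Xeq}) gives $s\le1/(4y)$.

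For real $u$, the number $1/(u-v)$ lies on the circle with center $i/(2\im v)$ and radius $1/(2\im v)$. In the second form of Eq.~(\ref{Kforms}), the contribution of the center cancels $\re v$. It follows that
\begin{equation}
|g|\le\frac12e^{1/(4y)},\qquad
|K-1|\le\frac{y\,|1+v^2-y^{-2}|}{2\im v}\le B\equiv y\sinh\frac1{4y}+\frac{e^{1/(4y)}}{2y}.
\label{outer}
\end{equation}
As a function of $1/y$, $B$ is increasing and convex, with $B=\frac14$ at $y=\infty$ and $B<0.71$ at $y=\frac43$. Thus $K<1.71$ for $y\ge\frac43$, which implies $K<\frac9{10}y^2$ for $y\ge\frac32$. In addition, $1-B-\frac23(1+1/y)^{-2}$ is concave in $1/y$. It is positive at $y=\infty$, where $\frac34>\frac23$, and at $y=\frac43$, where $0.29>\frac{32}{147}$. This proves the lower bound in (\ref{Kbounds}) for $y\ge\frac43$.

A stronger estimate holds if the total pressure, which is proportional to $U$, decreases with time. Put $\omega=\sqrt{1+U}$ and $\cosh s_\omega=\frac12(\omega|F|^2+|F'|^2/\omega)$. Then
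\begin{equation}
\left|(\cosh s_\omega)'\right|=\frac{|\omega'|}{2\omega}\left|\,\omega|F|^2-\frac{|F'|^2}\omega\right|\le\frac{|\omega'|}\omega\sinh s_\omega ,
\end{equation}
so that $s_\omega\le\ln\omega$. The relations (\ref{circle}), applied to $v/\omega$, give $\im v\ge1$ and $|\omega^2+v^2|\le U\im v$. Writing $1+v^2-y^{-2}=(\omega^2+v^2)-(U+y^{-2})$ in Eq.~(\ref{outer}), we obtain
\begin{equation}
|K-1|\le\frac{1+2w}{2y}\le\frac5{6y}\qquad:\quad\mbox{decreasing pressure}.
\label{decay}
\end{equation}

\subsection{Early Times}

With $\alpha=A/y$ and $\beta=g/y$, the first form in Eq.~(\ref{Kforms}) is
\begin{equation}
\frac K{y^2}=\alpha+\beta\,(1-2\alpha+\alpha^2y^2).
\label{Kab}
\end{equation}

Let us first bound $\alpha$. Equation (\ref{Ag}) can be written as $(a^3A)'=a^3(1+A^2)$, so $\alpha\ge\frac3{10}$ by Eq.~(\ref{early}). The function $\bar A=1/y-\cot y$ satisfies $d\bar A/dy=1-2\bar A/y+\bar A^2>0$ for $y<\pi$. Since $\gamma\ge1$,
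\begin{equation}
\left[a^3(A-\bar A)\right]'\le(A+\bar A)\,a^3(A-\bar A),
\end{equation}
and $a^3(A-\bar A)$ vanishes at $y=0$. Hence $A\le\bar A$ for $y<\pi$; in particular $X$ has no zero there. The Taylor series $\bar A=y/3+y^3/45+\cdots$ has positive coefficients, with $\bar A(1)<0.358$ and $\bar A(\frac32)<0.6$. We conclude that
\begin{equation}
\frac3{10}\le\alpha\le\frac25\quad\left(y\le\tfrac32\right),\qquad
\alpha\le\frac13+\frac{y^2}{40}<0.36\quad(y\le1).
\label{alpha}
\end{equation}
The coefficient of $\beta$ in Eq.~(\ref{Kab}) is therefore positive for $y\le\frac32$.

To bound $\beta$, we compare $g$ with a trial function $b(y)$. From Eq.~(\ref{Ag}),
\begin{equation}
\left(\frac{g-b}{X^2}\right)'=\frac{R[b]}{X^2},\qquad R[b]\equiv2ub-1-\gamma\frac{db}{dy}.
\label{compare}
\end{equation}
If $R[b]\ge0$ on $(0,y_1]$, the inequality $g\le b$ at $y_1$ extends to all smaller $y$. The same holds with both inequalities reversed.

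For the upper bound, take $b=\frac32y-\frac56y^2$ and $y_1=1$. By Eq.~(\ref{outer}), $g\le\frac12e^{1/4}<\frac23=b(1)$ for $y\ge1$. The quantity $R[b]$ is linear in $\gamma$, and equals $\frac12-2Ab$ at $\gamma=1$ and $\frac59y-2Ab$ at $\gamma=\frac43$. Both are positive for $y\le1$, because $b\le0.675$ and hence $2Ab\le0.486\,y$. So $\beta\le\frac32-\frac56y$, and Eqs.~(\ref{Kab}) and (\ref{alpha}) give, for $y\le1$,
\begin{equation}
\frac K{y^2}\le\frac32-2\alpha+\frac32\alpha^2y^2-\frac56(1-2\alpha)y
\le\frac9{10}+(0.195-0.233)\,y<\frac9{10}.
\end{equation}
For $1\le y\le\frac32$, the bound $g\le\frac23$ is enough:
\begin{equation}
\frac K{y^2}\le\alpha+\frac23\left(\frac{1-2\alpha}y+\alpha^2y\right)\le0.4+\frac23(0.4+0.24)<\frac9{10}.
\end{equation}
Since $\frac9{10}y^2\le1.6$ for $y\le\frac43$, the upper bound in (\ref{Kbounds}) is established.

For the lower bound, we start at $y=\frac43$. There $u\ge\cot\frac43>0.24$, while $\re v\le\sinh\frac3{16}<0.19$, so $g=(u-\re v)/|u-v|^2>0$. We integrate Eq.~(\ref{compare}) with $b=0$ and use $d\ln X/dy=u/\gamma\le1/y$. For $y\le\frac43$, this gives
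\begin{equation}
g(y)\ge\int_y^{4/3}\frac{X^2(y)}{X^2(z)}\frac{dz}{\gamma(z)}\ge\frac34\int_y^{4/3}\frac{y^2}{z^2}\,dz
=\frac34\,y\left(1-\frac34y\right).
\label{glow}
\end{equation}
Consequently $K/y^2\ge\frac3{10}+\frac15\beta\ge\frac9{20}-\frac9{80}y$. This linear function exceeds the convex function $\frac23(1+y)^{-2}$ at $y=\frac13$ and at $y=\frac43$, and hence in between.

For $y\le\frac13$, take $b=y-\frac32y^2$. Equation (\ref{glow}) shows that $g>b$ at $y=\frac13$, and $R[b]=(1-\gamma)(1-3y)-2Ab\le0$. Thus $\beta\ge1-\frac32y\ge\frac12$, and
\begin{equation}
\frac K{y^2}\ge\frac12+(1-2\alpha)\left(\beta-\frac12\right)
\ge\frac12+\left(\frac13-\frac{y^2}{20}\right)\frac{1-3y}2
\ge\frac23-\frac78y .
\end{equation}
The last expression is the chord of $\frac23(1+y)^{-2}$ on $[0,\frac13]$, and so lies above that function. This completes the proof of (\ref{Kbounds}).

\section{Case with General Decay Rate}
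\label{sec:general}

We return to Eqs.~(\ref{background}) and let $\Gamma_\phi\ge0$ be any smooth function of $\rho_\phi$ and $\rho_r$. This includes the temperature-dependent rates considered in Ref.~\cite{KLTTY}. With $N=\ln a$ and $x=\Gamma_\phi/H$,
\begin{equation}
\frac{d\ln\Omega_\phi}{dN}=1-\Omega_\phi-x,\qquad
\frac{d\ln\Omega_\chi}{dN}=-\Omega_\phi,\qquad
\frac{d\ln y}{dN}=\frac{4-\Omega_\phi}2=\frac32\gamma .
\label{flow}
\end{equation}
Since $x$ is a function of $\Omega_\phi$ and $y$, the function $\Omega_\phi(y)$ obeys a single first-order equation, whose solutions cannot cross. A patch which starts with more curvaton has a smaller $\gamma$ at every $y$. By Eq.~(\ref{dzeta}), $\zeta(y)$ is then monotonic, and $d\zeta(y)/\zeta$ is a probability distribution. Denoting the average with this distribution by $\av{\cdots}$, we obtain from Eqs.~(\ref{master}) and (\ref{Kbounds})
\begin{equation}
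\frac S\zeta=-3\av K,\qquad
0<2\av{\frac{y^2}{(1+y)^2}}\le-\frac S\zeta\le3\av{\min\left(\frac9{10}y^2,\ 1.71\right)} .
\label{general}
\end{equation}
The relic is thus anti-correlated with $\zeta$ for every mass and every such decay rate. The inequalities hold for finite perturbations as well, because each $K_\theta$ satisfies (\ref{Kbounds}).

In the notation of Ref.~\cite{MT}, the total matter entropy perturbation is $\kappa_m\Psi$ with $\Psi=-\frac23\zeta$. If $\psi$ provides a fraction $f_\psi$ of the present matter and the rest is adiabatic, our result is $\kappa_m=\frac92f_\psi\av K$.

One might expect $\av K\le1$, but this is false in the present generality. Take a background $\bar\Omega_\phi(H)$ with a constant rate $\Gamma_0>0$, and replace the rate by $\Gamma_0\exp[c(H)(\Omega_\phi-\bar\Omega_\phi)]$, where $c$ is smooth and of compact support. The background is unchanged, while the linear perturbation $\delta\Omega_\phi$ is multiplied by $\exp(-\int\Gamma_0\bar\Omega_\phi c\,dt)$. By choosing $c$, we can concentrate $d\zeta$ near any value of $y$. With a long curvaton-dominated epoch and $y=3\pi/4$, the ratio $S/\zeta$ comes arbitrarily close to $-3K_{\rm MD}=-3-2/\pi$. Such a rate is contrived, but it shows that the bound $S/\zeta>-3$ needs a further assumption.

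\section{Cases with Constant Decay Rate}
\label{sec:constant}

From now on, $\Gamma_\phi$ is a positive constant. Let $\zeta_\phi$ be the initial value of $\frac13\delta\ln\rho_\phi$, so that $r=\zeta/\zeta_\phi$.

\subsection{Growth of the Curvature Perturbation}

Linearizing Eq.~(\ref{flow}) at fixed $y$, we find that $\delta\ln\Omega_\phi$ has the logarithmic derivative $-\Omega_\phi(3+x)/(4-\Omega_\phi)$ with respect to $N$. The same equations show that $\Omega_\chi/\gamma$ has the same logarithmic derivative. The initial condition then fixes $\delta\ln\Omega_\phi=4\zeta_\phi\Omega_\chi/\gamma$, and Eq.~(\ref{dzeta}) becomes
\begin{equation}
\frac{d\zeta}{\zeta_\phi}=D\,\frac{dy}y,\qquad D=\frac89\frac{\Omega_\phi\Omega_\chi}{\gamma^3},\qquad
\left(1+\frac x3\right)\frac{d\zeta}{\zeta_\phi}=-d\left(\frac{4\Omega_\chi}{3\gamma}\right).
\label{weight}
\end{equation}
Together with Eq.~(\ref{master}), this expresses $S/\zeta$ by unperturbed quantities only. Integrating the last relation, and writing $\Delta$ for the final value of $\Omega_\chi$, we obtain
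\begin{equation}
1-r=\Delta+\frac r3\av x,\qquad\int_y^\infty\frac{d\zeta}{\zeta_\phi}\le\frac43\Omega_\chi(y).
\label{sumrule}
\end{equation}
In particular $0<r<1$. Equation (\ref{flow}) also gives
\begin{equation}
\frac{d\ln D}{d\ln y}=P-Qx,\qquad
P=\frac{8-12\Omega_\phi-2\Omega_\phi^2}{(4-\Omega_\phi)^2},\qquad
Q=\frac{4(2+\Omega_\phi)}{(4-\Omega_\phi)^2}.
\label{PQ}
\end{equation}
Both functions are monotonic in $\Omega_\phi$, with $-\frac23\le P\le\frac12$ and $\frac12\le Q\le\frac43$.

\subsection{Range of the Entropy Perturbation}

The pressure decreases with time in this case. Indeed, $\dot\rho_r<0$ initially. At a first zero of $\dot\rho_r$ we would have $\ddot\rho_r\ge0$, whereas Eqs.~(\ref{background}) give there $\ddot\rho_r=4H\rho_r(\frac32\gamma H-3H-\Gamma_\phi)<0$. So Eq.~(\ref{decay}) applies.

Consider $I(Y)=\int_0^Y(1-K)\,y^{-1/2}dy$. For $Y\le\frac54$, the bound (\ref{Kbounds}) gives $I\ge\sqrt Y(2-\frac9{25}Y^2)>0$. For $Y>\frac54$, Eq.~(\ref{decay}) gives
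\begin{equation}
I(Y)\ge\frac{23\sqrt5}{32}-\frac56\int_{5/4}^\infty y^{-3/2}dy=\frac{5\sqrt5}{96}>0 .
\end{equation}
By Eq.~(\ref{PQ}), $E=y^{-1/2}D$ decreases strictly from a finite value to zero. Integrating by parts, we find $r\av{1-K}=\int I\,(-dE)>0$. With Eq.~(\ref{general}), we arrive at
\begin{equation}
-3<\frac S\zeta<0
\label{range}
\end{equation}
for all $m$, $\Gamma_\phi$ and curvaton abundances. For a finite perturbation, we apply this result to $dS/d\zeta$ along the family of intermediate initial curvaton densities and integrate. Hence (\ref{range}) holds to all orders.

For a given background, $S/\zeta$ is continuous in $m$. By (\ref{Kbounds}), (\ref{decay}) and dominated convergence, it tends to $0$ as $m\to0$ and to $-3$ as $m\to\infty$. Every value in (\ref{range}) is therefore attained.

We can also bound $S$ explicitly. Since $x\propto y$ and $x^nD$ vanishes at both ends, Eq.~(\ref{PQ}) implies $\av{Qx^{n+1}}=\av{(n+P)x^n}$ for $n\ge0$. Thus
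\begin{equation}
\av x\le1,\qquad\tfrac14\av x\le\av{x^2}\le3\av x,\qquad\av{x^3}\le5\av{x^2}.
\label{moments}
\end{equation}
Equation (\ref{sumrule}) gives $\av x\le3(1-r)/r$. For a lower bound on $\av x$, notice that $\rho a^4\propto1/\Omega_\chi$ increases to its final value, and that $d(\rho_ra^4)/dt=\Gamma_\phi\Omega_\phi\,\rho a^4$. Hence $\int\Gamma_\phi\Omega_\phi\,dt\ge1-\Delta\ge r$, and
\begin{equation}
r\av x=\frac43\int\frac{\Gamma_\phi\Omega_\phi\Omega_\chi}{\gamma^2}\,dt\ge\frac34\Delta\,r .
\end{equation}
Inserting this in Eq.~(\ref{sumrule}), we get $\av x\ge\frac35(1-r)$.

Finally, Jensen's inequality with the weight $y^2d\zeta$ gives
\begin{equation}
\av{\frac{y^2}{(1+y)^2}}\ge\av{y^2}\left(1+\frac{\av{y^3}}{\av{y^2}}\right)^{-2}.
\end{equation}
Using $y=2mx/3\Gamma_\phi$ and (\ref{moments}) in Eq.~(\ref{general}), we obtain
\begin{equation}
\frac65\,\frac{(1-r)\,m^2}{(3\Gamma_\phi+10m)^2}\;\le\;-\frac S\zeta\;\le\;\frac{18}5\,\frac{m^2}{\Gamma_\phi^2}\,\min\left(1,\ \frac{3(1-r)}r\right).
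\label{explicit}
\end{equation}
For $m\le\Gamma_\phi$, both sides are of order $(1-r)m^2/\Gamma_\phi^2$, uniformly in $r$. This replaces the value $S=0$ usually assigned to a relic created after the decay. The constant on the left is not optimal. The coefficient $\frac{18}5$ is, as we see next.

\subsection{Sub-Dominant Curvaton}

We parameterize the curvaton abundance by $H_{\rm eq}$, the expansion rate at which $\rho_\phi$ and $\rho_\chi$ would be equal in the absence of the decay. Since $\rho_\phi\propto a^{-3}e^{-\Gamma_\phi t}$, we have exactly
\begin{equation}
\Omega_\chi=\left(\Omega_\phi e^{\Gamma_\phi t}\right)^{4/3}\left(\frac{2H^2}{H_{\rm eq}^2}\right)^{1/3}.
\label{Heq}
\end{equation}

Let $H_{\rm eq}/\Gamma_\phi\to0$ with $M=m/\Gamma_\phi$ fixed. From $\Omega_\chi\le1$ and $1/H\le2t$, we find $\Omega_\phi\le(\sqrt2H_{\rm eq}t)^{1/2}e^{-\Gamma_\phi t}$, which tends to zero uniformly. Then $K\to K_{\rm RD}$, and Eq.~(\ref{PQ}) gives $d\zeta/\zeta\to(\Gamma_\phi/\pi t)^{1/2}e^{-\Gamma_\phi t}dt$. The limit can be taken inside the average because $x^{-1/2}e^{x/2}D$ is decreasing.

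We evaluate the average by a Mellin transform. Equations (\ref{Ag}) and (\ref{Kforms}) imply $(K/y)'=2\gamma Ag/y^2$ and $2Ag=2g/y-g'-1$. For $k=1-K_{\rm RD}$ and $j=g/\tau=-\frac\pi2J_{1/4}Y_{1/4}$, these become
\begin{equation}
\tau k'-k=\tau j'-\tfrac12j .
\end{equation}
For $0<z<1$, the transform of $j$ is the tabulated integral \cite{PBM}
\begin{equation}
\int_0^\infty\tau^{z-1}j\,d\tau=\frac{\sqrt\pi}4\,\frac{\Gamma(\frac z2)\,\Gamma(\frac14+\frac z2)}{\Gamma(\frac12+\frac z2)\,\Gamma(\frac54-\frac z2)},
\end{equation}
and that of $k$ is $(z+\frac12)/(z+1)$ times this. The average over $t$ supplies the factor $\av{(\Gamma_\phi t)^{-z}}=\Gamma(\frac12-z)/\sqrt\pi$. With the duplication formula, $W(M)=\av k$ satisfies
\begin{equation}
\int_0^\infty M^{z-1}W\,dM=\frac{2^{-z}}{\sqrt{2\pi}}\,\frac{\Gamma(\frac z2)}{\Gamma(\frac32+\frac z2)}\,\frac{\Gamma(\frac54+\frac z2)\,\Gamma(\frac34-\frac z2)}{1-2z}
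\label{mellin}
\end{equation}
for $0<z<\frac12$. The inverse transform gives
\begin{equation}
\frac S\zeta=-3+\frac{3\sqrt2}\pi\int_{2M}^\infty\sqrt{1-\frac{4M^2}{\xi^2}}\left(\arctan\xi-\frac\xi{1+\xi^2}\right)\frac{d\xi}{\xi^{3/2}} .
\label{sub}
\end{equation}
To check this, integrate the last term against $M^{z-1}dM$. The $M$ integral is a beta function, and so is the $\xi$ integral after one integration by parts; their product is three times Eq.~(\ref{mellin}).

The integrand in Eq.~(\ref{sub}) is positive and decreases with $M$, so $|S/\zeta|$ increases strictly with the mass. The poles of Eq.~(\ref{mellin}) at $z=-2$ and $z=-\frac52$ give
\begin{equation}
\frac S\zeta=-\frac{18}5M^2+\frac{64\,\Gamma(\frac34)}{5\sqrt\pi\,\Gamma(\frac14)}M^{5/2}+O(M^4),
\label{subsmall}
\end{equation}
where the second coefficient is approximately $2.44$.

\subsection{Dominant Curvaton}

Next we take the limit $\Gamma_\phi\ll m\ll H_{\rm eq}$, in which $\psi$ starts to move while the curvaton dominates. Let $\eta=(m/3H_{\rm eq})^{2/3}$. At fixed $y$, we have $\Gamma_\phi t\to0$, and Eq.~(\ref{Heq}) reads $\Omega_\chi=2\eta\,y^{-2/3}(\Omega_\phi e^{\Gamma_\phi t})^{4/3}$, which tends to zero. The decay can only lower the total energy density at given $a$, so $1\le\Omega_\phi e^{\Gamma_\phi t}+\Omega_\chi$ and $\Omega_\phi\to1$. Hence $K\to K_{\rm MD}$, and Eq.~(\ref{weight}) gives $r\to1$ and $D/\eta\to\frac{16}9y^{-2/3}$.

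The limit can again be taken inside the integral. For $y$ below any fixed $Y$, the ratio $D/\eta$ is at most a constant times $y^{-2/3}$, and $K\le\frac9{10}y^2$. The region $y>Y$ contributes at most $O(\eta Y^{-2/3})$, by Eq.~(\ref{sumrule}). Using $\int_0^\infty(\xi-\sin\xi)\,\xi^{-8/3}d\xi=\frac9{20}\Gamma(\frac13)$, we obtain the asymptotically exact result
\begin{align}
\frac S\zeta&\simeq-\frac{16}3\,\eta\int_0^\infty\left(1-\frac{\sin2y}{2y}\right)\frac{dy}{y^{5/3}}\nonumber\\
&=-\frac{12}5\,\Gamma\!\left(\tfrac13\right)\left(\frac{2m}{3H_{\rm eq}}\right)^{2/3}\simeq-4.91\left(\frac m{H_{\rm eq}}\right)^{2/3}.
\label{dom}
\end{align}
The sudden formula (\ref{sudden}) has the same power of $m$ in this regime, but its coefficient depends on how the onset is defined. It is $5.04$ for the criterion $H=m$ and $2.42$ for $3H=m$. Equation (\ref{dom}) removes this ambiguity.

\section{Constraints from the CMB}
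\label{sec:cmb}

For a fully correlated or anti-correlated CDM mode, Planck limits the isocurvature fraction of the power spectrum to about $10^{-3}$ at 95\% C.L.\ \cite{Planck}. We adopt $|S/\zeta|<0.033$ and perform no new fit. We assume that the curvaton generates all of $\zeta$ and that $\psi$ is all of the CDM.

Suppose first that the baryon is adiabatic. By Eq.~(\ref{general}), the fraction of $\zeta$ generated at $y>y_*$ is less than $0.0165\,(1+1/y_*)^2$. Taking $y_*=\frac23$, we find that at least 89\% of the curvature perturbation must be in place before $H$ falls to $m$, for any decay rate of the type considered in Section \ref{sec:general}.

For a constant rate, Eq.~(\ref{explicit}) shows that $m<0.095\,\Gamma_\phi$ satisfies the isocurvature limit for every curvaton abundance. In the two limits studied above, Eqs.~(\ref{subsmall}) and (\ref{dom}) require approximately
\begin{align}
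m&<0.11\,\Gamma_\phi&&:\quad H_{\rm eq}\ll\Gamma_\phi,\\
m&<5.5\times10^{-4}\,H_{\rm eq}&&:\quad\Gamma_\phi\ll m\ll H_{\rm eq}.
\end{align}
(Very small $r$ is separately excluded by the limits on non-Gaussianity \cite{LUW,SG}.) The second condition is stronger by three orders of magnitude than the condition $m<H_{\rm eq}$ under which Ref.~\cite{MT} regards the relic as adiabatic.

Suppose instead that the baryon number is produced directly by the decay of $\phi$. Its entropy perturbation is then $S_b=3\zeta(1-r)/r$ \cite{LUW,GMW}. It is known that this can be compensated by a CDM mode with $S=-3\zeta$ at one special value of $r$ \cite{CIP,KN}. In our case, the total matter entropy perturbation vanishes when
\begin{equation}
-\frac S\zeta=3\,\frac{\Omega_b}{\Omega_c}\,\frac{1-r}r ,
\end{equation}
where $\Omega_b$ and $\Omega_c$ are the present density parameters of the baryon and the CDM. We have shown that the left-hand side takes exactly the values between $0$ and $3$ as $m$ varies. A mass giving exact compensation therefore exists if and only if $r>\Omega_b/(\Omega_b+\Omega_c)\simeq0.16$. At the price of tuning $m$, the compensated mode can have any amplitude in the range $0<S_b/\zeta<3\Omega_c/\Omega_b$.

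\section{Conclusion}
\label{sec:conclusion}

We have calculated the correlated entropy perturbation of a scalar condensation of arbitrary constant mass in the curvaton scenario. It is given exactly by an integral over the growth of the curvature perturbation, and the kernel is positive for every expansion history between matter and radiation domination. As a result, the entropy perturbation is anti-correlated with $\zeta$ for every mass. For a constant decay rate, $S/\zeta$ fills precisely the open interval $(-3,0)$, and it is of order $(1-r)m^2/\Gamma_\phi^2$ when $\psi$ starts to move after the decay. Since Sections \ref{sec:evolution} and \ref{sec:kernel} use only $0\le w\le\frac13$, they apply equally to other mechanisms which generate $\zeta$ after inflation, such as modulated reheating.

Our proofs rely on a parabolic potential with a constant mass. They do not cover the temperature-dependent mass of the QCD axion or strongly anharmonic motion. We have also shown that $S/\zeta$ is monotonic in $m$ only in the limit of a sub-dominant curvaton; whether this holds for every abundance remains open.

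\end{document}
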